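\documentclass[prl,twocolumn,final,floatfix]{revtex4}

\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the invariant measures of stochastic baker's maps\\ for two-dimensional spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindgren showed how an equilibrium state of a two-dimensional spin system defines a stochastic baker's map that leaves the equilibrium distribution invariant. We prove the converse, and we remove the need to know the state in advance. For any finite-range interaction and any positive temperature we construct a single map from the Hamiltonian. All its invariant measures obey detailed balance, and those with matching statistics in the two coordinates are exactly the equilibrium distributions. For the Ising model the map has one invariant measure, attracting every initial point, when $T\ge T_c$, and exactly two ergodic invariant measures when $T<T_c$. Explicit finite resolution maps converge to equilibrium without Monte Carlo input. We also prove that the noise of the Ising map is continuous almost everywhere. It follows that the Schonmann projection is almost Gibbsian at every $T<T_c$, which answers a question from the 1990s.
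\end{abstract}

\maketitle

The baker's map and the Ising model are the standard examples of chaotic mixing and of a phase transition. Lindgren \cite{Lindgren10} linked them by reading the digits of a point in the unit square as a row of spins. If the noise of a stochastic baker's map is given by the conditional probabilities of an equilibrium state, then the distribution of the row is invariant under the map. This is one half of an equivalence. The state has to be supplied beforehand, ergodicity is assumed, and nothing excludes invariant measures that are unrelated to the spin system. Convergence to equilibrium was tested numerically at two temperatures. The purpose of this paper is to prove the other half, at all temperatures, including critical points and phase coexistence.

Spin systems have also been represented by cellular automata \cite{Domany84} and coupled map lattices \cite{Sakaguchi99}. The row representation goes back to Kramers and Wannier \cite{Kramers41}. Goldstein, Kuik and Schlijper \cite{Goldstein90} proved that it gives the entropy and the free energy of equilibrium states; see also \cite{Helvik14}. The same conditional probabilities have since been used to compute the pressure, under mixing conditions or in restricted ranges of parameters \cite{Gamarnik09,Marcus15,Adams16}. A general theory has to do without continuity, because for the low-temperature Ising model these probabilities have essential discontinuities \cite{vanEnter20}. The same is true of the conditional probabilities within a straight row, the Schonmann projection \cite{Schonmann89,Fernandez97}. The latter have been believed to be continuous almost everywhere \cite{Maes99}, a question recorded as open in \cite{Bethuelsen18}. The continuity results known to us concern conditioning on one half of the row only \cite{Bethuelsen18,vanEnter24}. Our analysis of the baker's map settles the two-sided question.

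Consider points $(x,y)$ of the unit square written in base $b$, and arrange their digits as $z=(\ldots y_1y_0\,.\,x_0x_1\ldots)$. The state space $\Omega$ is the set of such sequences, with the product topology. For each digit $\xi$ there is a forward and a backward move,
\begin{equation}
\begin{split}
f_\xi(z)&=(\ldots y_1y_0\xi\,.\,x_1x_2\ldots),\\
\bar f_\xi(z)&=(\ldots y_2y_1\,.\,\xi x_0x_1\ldots).
\end{split}
\end{equation}
A stochastic baker's map $\phi$ applies a random move $w$, chosen with the probabilities
\begin{equation}
P(f_\xi|z)=\tfrac12\,q(\xi|z),\qquad P(\bar f_\xi|z)=\tfrac12\,\bar q(\xi|z).
\label{eq:map}
\end{equation}
Here $q(\cdot|z)$ and $\bar q(\cdot|z)$ are probability distributions, defined for $z$ in a Borel set $D\subset\Omega$. The symbolic dynamics of \cite{Lindgren10} is the case $b=2$, $\bar q(\xi|x,y)=q(\xi|y,x)$.

A probability measure $\nu$ is \emph{invariant} if $\nu(D)=1$ and $\phi(z)$ has distribution $\nu$ whenever $z$ has. It is \emph{matched} if, for each $n$, the words $x_0\ldots x_n$ and $y_n\ldots y_0$ have the same distribution. An invariant measure defines a stationary Markov chain $z_t=w_t(z_{t-1})$. Each move $w_t$ is undone by the move $\hat w_t$ that goes in the opposite direction and restores the erased digit. We say that $\nu$ obeys \emph{detailed balance} if the conditional distribution of $\hat w_1$ given $z_1$ is $P(\cdot|z_1)$.

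It is useful to think of the digits as lying on a fixed tape. The radix point then performs a simple random walk and rewrites each cell that it passes. The walk is recurrent, so the past moves almost surely determine the present state. As observed in \cite{Lindgren10}, the entropy rate of the sequence of moves is therefore
\begin{equation}
s_\nu=\log2+\tfrac12\int\big[H(q(\cdot|z))+H(\bar q(\cdot|z))\big]\,d\nu .
\label{eq:rate}
\end{equation}
Only stationarity is needed for this. We write $H$ for Shannon entropy, $K(\cdot\|\cdot)$ for relative entropy, and $\|\cdot\|$ for the $\ell^1$ norm.

Next we describe the spin system. Each site $v\in\Z^2$ carries a spin $\sigma_v\in\{0,\ldots,b-1\}$, and the temperature is $T>0$. The interaction is finite-valued and translation invariant. The sites in any one of its terms differ pairwise by $\pm e_1$, $\pm e_2$ or $\pm(e_1-e_2)$, where $e_1$ and $e_2$ are the horizontal and vertical unit vectors. Any interaction of finite range $r$ takes this form if the spins are grouped into bricks of width $2r$ and height $r$, with each layer displaced by $r$ from the one below. Translations then refer to the lattice of bricks. An \emph{equilibrium state} is a translation invariant Gibbs state.

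Order the sites row by row from below, and from left to right within a row. The \emph{broken row} at $v$ is the point $z(v)\in\Omega$ with $x_i=\sigma_{v+(i,-1)}$ and $y_i=\sigma_{v-(i+1,0)}$:
\[
\begin{array}{cccccc}
\cdots&y_1&y_0&\boxed{\sigma_v}&&\\
&&&x_0&x_1&\cdots
\end{array}
\]
It separates $v$ and all later sites from $v-(1,1)$ and all earlier sites, in the sense that no interaction term meets both sets. Moreover,
\begin{equation}
\begin{split}
z(v+e_1)&=f_{\sigma_v}(z(v)),\\
z(v-e_1)&=\bar f_{\sigma_{v-(1,1)}}(z(v)).
\end{split}
\label{eq:shift}
\end{equation}
By the \emph{marginal} of a state we mean the distribution of $z(o)$, where $o$ is the origin.

Let $\Lambda=\{0,\ldots,N-1\}^2$, and let $\gamma_N$ be the Gibbs distribution in $\Lambda$ when all outside spins have a fixed value $a$. Two elementary bounds will be used. The conditional probability of any value of a spin, given any other spins, is at least some $\kappa>0$. If $\gamma_N^\eta$ is the distribution with another boundary condition $\eta$, then $|\log(\gamma_N^\eta/\gamma_N)|\le CN$. The constants $\kappa$ and $C$ depend only on the interaction and on $T$. For $v\in\Lambda$ put
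\begin{equation}
\begin{split}
p_{N,v}(\xi|z)&=\gamma_N\big(\sigma_v=\xi\,\big|\,z(v)=z\big),\\
\bar p_{N,v}(\xi|z)&=\gamma_N\big(\sigma_v=\xi\,\big|\,z(v+(1,1))=z\big),
\end{split}
\end{equation}
where only the digits located in $\Lambda$ are prescribed. By the separation property, these are the conditional distributions of $\sigma_v$ given all earlier, respectively all later, spins in $\Lambda$.

We define the map by a thermodynamic limit. Let $D$ be the set of $z$ for which there are distributions $q(\cdot|z)$ and $\bar q(\cdot|z)$ such that
\begin{equation}
\begin{split}
\epsilon_N(z)=\frac1{N^2}\sum_{v\in\Lambda}\Big(&\|p_{N,v}(\cdot|z)-q(\cdot|z)\|\\[-6pt]
+\,&\|\bar p_{N,v}(\cdot|z)-\bar q(\cdot|z)\|\Big)
\end{split}
\label{eq:def}
\end{equation}
tends to zero along $N=2,4,8,\ldots$. On $D$ the functions $q$ and $\bar q$ are the limits of the averages of $p_{N,v}$ and $\bar p_{N,v}$ over $v$, so they are unique, measurable, and at least $\kappa$. From now on $\phi$ is the map (\ref{eq:map}) with this noise. No infinite-volume state enters its definition. We can now state the main result.

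\medskip
\noindent\textbf{Theorem 1.} \emph{For every interaction as above and every $T>0$ the following hold.}

\emph{(i) Every invariant measure of $\phi$ obeys detailed balance.}

\emph{(ii) A probability measure $\nu$ on $\Omega$ is the marginal of an equilibrium state $\mu$ if and only if it is invariant and matched. In that case $q(\cdot|z(o))$ is the conditional distribution under $\mu$ of $\sigma_o$ given all earlier spins, and the entropy per site of $\mu$ is $s_\nu-\log2$.}

\emph{(iii) Suppose that only horizontal and vertical neighbours interact, and that the energy of a vertical bond is symmetric in its two spins. Then $\nu$ is invariant if and only if it is the marginal of a Gibbs state that is invariant under translation by $e_1$ and $2e_2$.}
\medskip

In particular, $D$ has full measure in every phase, and one map serves all phases. The matching condition in (ii) cannot be dropped. The low-temperature Ising model with ferromagnetic horizontal and antiferromagnetic vertical bonds has striped states, and their marginals are invariant by (iii) but are not matched.

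We prove the theorem in three steps. The first leads from Gibbs states to invariant measures. Let $\mu$ be any Gibbs state, and let $\mu_v$ be the conditional distribution of $\sigma_v$ given the earlier spins $\sigma_{<v}$ in the whole plane. We claim that
\begin{equation}
\sum_{v\in\Lambda}\E_\mu K\big(\mu_v\,\big\|\,p_{N,v}(\cdot|z(v))\big)\le CN .
\label{eq:chain}
\end{equation}
Since $\gamma_N(\sigma_\Lambda)=\prod_v p_{N,v}(\sigma_v|z(v))$, the left side equals
\begin{equation}
-\sum_{v\in\Lambda}H(\sigma_v|\sigma_{<v})-\E_\mu\log\gamma_N(\sigma_\Lambda).
\label{eq:cross}
\end{equation}
Conditioning in addition on all spins outside $\Lambda$ can only lower the entropies, and by the chain rule they then add up to $H(\sigma_\Lambda|\sigma_{\Lambda^c})$. As $\mu$ is a Gibbs state, (\ref{eq:cross}) is thus at most $\E_\mu\log[\gamma_N^\sigma(\sigma_\Lambda)/\gamma_N(\sigma_\Lambda)]\le CN$. This proves (\ref{eq:chain}). The device of spreading a relative entropy over many successive predictions is familiar from information theory \cite{Clarke90}.

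Now let $\mu$ be invariant under $e_1$ and $2e_2$. Apply (\ref{eq:chain}) to $\mu$ and keep the even rows, then to the translate of $\mu$ by $e_2$ and keep the odd rows. Adding the two bounds gives
\begin{equation}
\E_\mu\frac1{N^2}\sum_{v\in\Lambda}K\big(\mu_o\,\big\|\,p_{N,v}(\cdot|z(o))\big)\le\frac{2C}N .
\label{eq:average}
\end{equation}
For an equilibrium state the factor 2 is not needed. By Pinsker's inequality $\|p-p'\|^2\le2K(p\|p')$, the expectation of $N^{-2}\sum_v\|\mu_o-p_{N,v}(\cdot|z(o))\|$ is at most $2\sqrt{C/N}$. This is summable over $N=2,4,8,\ldots$, so the average tends to zero almost surely. The same argument applies with the order of the sites reversed.

Hence, almost surely, $z(o)\in D$, $\mu_o=q(\cdot|z(o))$, and $\bar q(\cdot|z(o))$ is the conditional distribution of $\sigma_{(-1,-1)}$ given all later spins. That $\mu_o$ depends on the broken row alone is known \cite{Goldstein90}; what we need is that the dependence is the same for all states and is given by (\ref{eq:def}). By (\ref{eq:shift}) and invariance under $e_1$, each branch of $\phi$ preserves the marginal of $\mu$. If $\mu$ is an equilibrium state, the marginal is also matched. Its entropy per site is then the conditional entropy of a spin given all earlier spins, and equally given all later spins \cite{Georgii}. By (\ref{eq:rate}) this is $s_\nu-\log2$.

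The second step is the proof of (i). The idea is that the irreversibility of a stationary chain grows linearly in time, whereas only about $\sqrt t$ cells of the tape are touched in $t$ steps. Arguments of this kind were used for stochastic Ising models by Holley and Stroock \cite{Holley77}, and for stationary random graphs by Benjamini and Curien and by Lyons \cite{Benjamini12}.

Consider a path $z_0,\ldots,z_t$ in $D$. Let $k_s$ be the position of the radix point at time $s$, with $k_0=0$. Let $I$ be the interval of rewritten cells and $R$ its length. We first show that
\begin{equation}
\kappa^{R}\le\prod_{s=1}^t\frac{P(w_s|z_{s-1})}{P(\hat w_s|z_s)}\le\kappa^{-R}.
\label{eq:path}
\end{equation}
Take $v\in\Lambda$ at distance more than $t+1$ from the boundary, and put $\pi_s=\gamma_N(z(v+k_se_1)=z_s)$. If step $s$ is a forward move that writes $\xi$ and erases $\zeta$, and $u=v+k_{s-1}e_1$, then
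\begin{equation}
\pi_{s-1}\,p_{N,u}(\xi|z_{s-1})=\pi_s\,\bar p_{N,u-e_2}(\zeta|z_s),
\label{eq:finite}
\end{equation}
because both sides are the probability of the same event. For a backward move the roles of $s-1$ and $s$ are exchanged. If $q$ and $\bar q$ are replaced by these finite-volume probabilities, the product in (\ref{eq:path}) therefore telescopes to $\pi_t/\pi_0$.

The events defining $\pi_0$ and $\pi_t$ prescribe the same spins at the same sites for all cells outside $I$, and each prescribes $R$ further spins. Both probabilities thus lie between $\kappa^R$ and $1$ times the probability of the common part, and $\kappa^R\le\pi_t/\pi_0\le\kappa^{-R}$. For any $\delta>0$, the definition of $D$ shows that all $2t$ finite-volume factors are within $\delta$ of their limits, except for $o(N^2)$ choices of $v$. All factors are at least $\kappa$, so (\ref{eq:path}) follows on letting $N\to\infty$ and then $\delta\to0$.

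Now let $\nu$ be invariant, so that the stationary chain stays in $D$. Let $\hat P(\cdot|z_1)$ be the conditional distribution of $\hat w_1$ given $z_1$, and put $\Sigma=\E K(\hat P(\cdot|z_1)\|P(\cdot|z_1))$. We must show that $\Sigma=0$. Write $\mathbf w=(w_1,\ldots,w_t)$ and $\hat{\mathbf w}=(\hat w_1,\ldots,\hat w_t)$. Stationarity and the Markov property give $H(\mathbf w|z_0)=tH(w_1|z_0)$ and $H(\hat{\mathbf w}|z_t)=tH(\hat w_1|z_1)$. Consequently
\begin{equation}
\begin{split}
t\Sigma={}&H(\mathbf w|z_0)-H(\hat{\mathbf w}|z_t)\\
&+\E\log\prod_{s=1}^t\frac{P(w_s|z_{s-1})}{P(\hat w_s|z_s)} .
\end{split}
\label{eq:production}
\end{equation}
Let $W$ consist of $I$, $k_t$, and the contents of $I$ at times $0$ and $t$. It is a function of the path. The pairs $(z_0,W)$ and $(z_t,W)$ determine each other, and when they are given, so do $\mathbf w$ and $\hat{\mathbf w}$. Hence $H(\mathbf w|z_0,W)=H(\hat{\mathbf w}|z_t,W)$, and
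\begin{equation}
\begin{split}
H(\mathbf w|z_0)-H(\hat{\mathbf w}|z_t)&=H(W|z_0)-H(W|z_t)\\
&\le3\log(2t+1)+\E R\,\log b .
\end{split}
\end{equation}
The bound counts the two ends of $I$, the position $k_t$, and the final contents of $I$. Doob's inequality gives $\E R\le4\sqrt t$. With (\ref{eq:path}) and (\ref{eq:production}) we obtain
\begin{equation}
0\le t\Sigma\le3\log(2t+1)+4\sqrt t\,\log(b/\kappa)
\end{equation}
for all $t$. Thus $\Sigma=0$, which proves (i).

The third step builds a Gibbs state from an invariant measure $\nu$. We stack rows and apply the variational principle, in the spirit of \cite{Goldstein90}. By (i), the event that $w_1$ is a forward move has probability $1/2$ given $z_1$, as well as given $z_0$. The forward branch alone therefore preserves $\nu$, and the digit that it erases has the conditional distribution $\bar q(\cdot|z_1)$. Run this branch as a stationary chain $(z_k)_{k\in\Z}$. It erases a sequence $X$ and writes a sequence $Y$, with $z_k=(\ldots Y_{k-2}Y_{k-1}\,.\,X_kX_{k+1}\ldots)$. The pair $(X,Y)$ is stationary, and the Markov property in the two directions of time reads
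\begin{align}
\Pr\big(Y_k=\xi\,\big|\,X,(Y_j)_{j<k}\big)&=q(\xi|z_k),\label{eq:up}\\
\Pr\big(X_k=\xi\,\big|\,Y,(X_j)_{j>k}\big)&=\bar q(\xi|z_{k+1}).\label{eq:down}
\end{align}

If $\nu$ is matched, then $X$ and $Y$ have the same distribution. Let $\mu$ be the state whose rows form a Markov chain in which any two successive rows are distributed as $(X,Y)$. It is translation invariant, its marginal is $\nu$, and $\mu_v=q(\cdot|z(v))$ by (\ref{eq:up}). The relative entropy $K(\mu|_\Lambda\|\gamma_N)$ is at most the expression (\ref{eq:cross}), since $H(\sigma_\Lambda)\ge\sum_vH(\sigma_v|\sigma_{<v})$. Using $K(p\|p')\le\|p-p'\|/\kappa$ for $p'\ge\kappa$, we find
\begin{equation}
\frac1{N^2}K(\mu|_\Lambda\|\gamma_N)\le\frac1\kappa\int\epsilon_N\,d\nu\longrightarrow0
\label{eq:zero}
\end{equation}
by bounded convergence. The left side converges to $1/T$ times the excess of the free energy density of $\mu$ over its minimum. By the variational principle, a translation invariant state of minimal free energy density is a Gibbs state \cite[Ch.~15]{Georgii}. This completes the proof of (ii).

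For (iii), let the rows instead form a Markov chain in which rows $(2j-1,2j)$ are distributed as $(X,Y)$ and rows $(2j,2j+1)$ as $(Y,X)$. No matching is needed for this. The state $\mu$ has marginal $\nu$ and is invariant under $e_1$ and $2e_2$. Order the even rows from left to right and the odd rows from right to left. At a site $v$ in an even row, the conditional distributions under $\mu$ and $\gamma_N$ given the earlier spins are $q$ and $p_{N,v}$, as before. At a site in an odd row they are $\bar q$ and $\bar p_{N,v'}$, where $v'$ is the image of $v$ when the box is reflected upside down. This follows from (\ref{eq:down}) and from the invariance of $\gamma_N$ under that reflection. In both cases the two distributions are evaluated at a common point distributed as $\nu$. The chain rule in the new order gives (\ref{eq:zero}) again. The variational principle, with vertical pairs of sites regarded as single spins, shows that $\mu$ is a Gibbs state. Theorem 1 is proved.

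We now turn to the Ising model in zero field, with $b=2$, physical spins $2\sigma_v-1$, and coupling $J=1$. There are $4N$ boundary bonds, so we may take $C=16/T$. We use the Aizenman--Higuchi theorem \cite{Aizenman80}: every Gibbs state is a mixture of the translation invariant states $\mu^+$ and $\mu^-$. These coincide for $T\ge T_c=2/\log(1+\sqrt2)$ and have opposite nonzero magnetizations for $T<T_c$. We denote their marginals by $\nu^\pm$. We also use the FKG monotonicity of Gibbs distributions in the boundary condition \cite{Friedli17}. Configurations are ordered digit by digit, and measures by their integrals of increasing functions.

Let $Q_r^\pm(z)$ be the probability that $\sigma_o=1$, given $z(o)=z$, in the box $[-r,r]^2$ with $\pm$ boundary condition. It is an increasing function of $x_0,\ldots,x_r$ and $y_0,\ldots,y_{r-1}$. By monotonicity $Q_r^+$ decreases to a limit $Q^+$, and $Q_r^-$ increases to a limit $Q^-\le Q^+$. For the boundary value $a=1$ we likewise have
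\begin{equation}
Q^+\le Q_N^+\le p_{N,v}(1|\cdot)\le Q_r^+ ,
\label{eq:sandwich}
\end{equation}
where only the last inequality requires $v+[-r,r]^2\subset\Lambda$. Rotation by $180^\circ$ gives the same for $\bar p_{N,v}$, with $x$ and $y$ exchanged. Thus $D$ is all of $\Omega$, $q(1|z)=Q^+(z)$, and $\bar q(\xi|x,y)=q(\xi|y,x)$. We call this map $\phi^+$. The choice $a=0$ gives a map $\phi^-$ with noise $Q^-$. By Theorem 1(ii), both are everywhere defined versions of the map in \cite{Lindgren10}.

To obtain a map $\phi_m$ of finite resolution $m\ge2$, use $Q_{m-1}^+$ in place of $Q^+$, and after each move reset all digits $x_i,y_i$ with $i\ge m$ to 1. This is a Markov chain on $4^m$ states, as in \cite{Lindgren10}, but its transition probabilities are given by finite partition functions.

\medskip
\noindent\textbf{Theorem 2.} \emph{For the Ising model at any $T>0$ the following hold.}

\emph{(i) The invariant measures of $\phi^+$, and those of $\phi^-$, are exactly the mixtures of $\nu^+$ and $\nu^-$. There is one ergodic invariant measure for $T\ge T_c$, and there are two for $T<T_c$.}

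\emph{(ii) For every invariant measure $\nu$ and every $r\ge1$,}
\begin{equation}
\int(Q_r^+-Q_r^-)^2\,d\nu\le\frac{32}{Tr}.
\label{eq:L2}
\end{equation}
\emph{At $\nu$-almost every point, $Q^+$ and $Q^-$ are equal and continuous.}

\emph{(iii) For $T\ge T_c$ and any initial point, the distribution of $z_t$ under either map converges weakly to the equilibrium marginal.}

\emph{(iv) Each $\phi_m$ has a unique invariant measure $\nu_m$, and $\nu_m$ decreases to $\nu^+$. The energy and entropy}
\begin{equation}
\begin{split}
u_m&=-2\int(2Q_{m-1}^+-1)(x_0+y_0-1)\,d\nu_m,\\
s_m&=\int H(Q_{m-1}^+,1-Q_{m-1}^+)\,d\nu_m
\end{split}
\label{eq:um}
\end{equation}
\emph{converge to their equilibrium values per site. In particular, $u_m-Ts_m$ converges to Onsager's free energy \cite{Onsager44}.}
\medskip

Part (i) follows from Theorem 1(iii) and the Aizenman--Higuchi theorem, since the ergodic measures of a Markov chain are its extremal invariant measures.

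For (ii), apply Theorem 1(ii) with both values of $a$ to the equilibrium state with marginal $\nu$. This gives $Q^+=\mu_o(1)=Q^-$ almost surely. Then use (\ref{eq:average}) without the factor 2, for $N=r$. Together with (\ref{eq:sandwich}) and Pinsker's inequality it yields $2\int(Q_r^+-Q^+)^2d\nu\le C/r$. The same bound holds for the minus sign, and the triangle inequality gives (\ref{eq:L2}). As monotone limits of continuous functions, $Q^+$ is upper and $Q^-$ is lower semicontinuous. Since $Q^-\le Q^+$, both are continuous wherever they agree.

For (iii) and (iv), let $L$ and $L_m$ be the transition operators of $\phi^+$ and $\phi_m$. They preserve the order of measures. If $\psi$ is increasing and depends on finitely many digits, then so is $L_m\psi$, and $L_m\psi$ decreases to $L\psi$. Start $\phi^+$ from the maximal point $\mathbf 1$, whose digits are all 1. The distributions $\lambda_t$ at time $t$ decrease to a limit $\lambda$, and
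\begin{equation}
\lambda(L\psi)=\inf_{m,t}\lambda_t(L_m\psi)=\inf_t\lambda_{t+1}(\psi)=\lambda(\psi).
\end{equation}
Hence $\lambda$ is invariant. It dominates the invariant measure $\nu^+$, so $\lambda=\nu^+$ by (i). In the same way, $\phi^-$ started from the minimal point converges to $\nu^-$. The distribution at time $t$ under either map, from any initial point, lies between those of these two chains. This proves (iii).

The chain $\phi_m$ can reach $\mathbf 1$ from each of its states by $m$ forward moves. Its invariant measure is therefore unique, and it is the decreasing limit of the distributions $\lambda_{m,t}$ of the chain started at $\mathbf 1$. For fixed $t$, the measures $\lambda_{m,t}$ decrease to $\lambda_t$ as $m\to\infty$. Indeed, the resetting has no effect when $m>t$, and the probabilities of the finitely many paths converge. Exchanging the two monotone limits shows that $\nu_m$ decreases to $\lambda=\nu^+$.

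The integrands in (\ref{eq:um}) are uniformly continuous functions of $Q_{m-1}^+$. For $m>r$ we have $|Q_{m-1}^+-Q_r^+|\le Q_r^+-Q_r^-$, and the right side depends on finitely many digits. Let $m\to\infty$ and then $r\to\infty$, using (\ref{eq:L2}). The limits are the integrals (\ref{eq:um}) with $Q^+$ and $\nu^+$, and by Theorem 1(ii) these are the energy and the entropy of $\mu^+$. Theorem 2 is proved.

Part (ii) says that a typical broken row decides the phase on its own, whatever the boundary condition at infinity. We now transfer this to a straight row. A specification on a row is a consistent family of conditional distributions for its finite subsets, defined for all configurations of the remaining spins. A measure is \emph{almost Gibbsian} if its conditional distributions are given by a positive specification that is continuous at almost every configuration.

\medskip
\noindent\textbf{Theorem 3.} \emph{For every $T<T_c$, the restrictions of $\mu^+$ and $\mu^-$ to a row are almost Gibbsian, with the same specification. For almost every configuration of the row, in either phase, the Ising model in the half-plane above it has a unique Gibbs state.}
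\medskip

Let $\mu$ be $\mu^+$ or $\mu^-$. For $V\subset\Z^2$ and a box $B=[-r,r]^2$, let $\Gamma^\pm_{V,B}(\cdot|\sigma)$ be the Gibbs distribution in $V\cap B$, with the spins fixed to $\sigma$ outside $V$ and to $\pm$ in $V\setminus B$. Its monotone limits $\Gamma_V^\pm$, as $B$ grows, are the largest and the smallest Gibbs state in $V$ with boundary condition $\sigma$ \cite{Fernandez97}. The conditional distribution of $\mu$ given the spins outside $V$ lies between them.

Let $F$ consist of $o$ and all later sites. Then $\Gamma_F^\pm(\sigma_o=1|\sigma)=Q^\pm(z(o))$, and by Theorem 2 the two values agree for $\mu$-almost every $\sigma$. Fix such a $\sigma$, and couple $\Gamma_F^+$ and $\Gamma_F^-$ so that the first configuration lies above the second. The probability that a spin equals 1 is the expectation of a strictly increasing function of its neighbours. So if the two configurations agree almost surely at a site of $F$, they also do so at its neighbours. They agree at $o$, and $F$ is connected. Hence $\Gamma_F^+=\Gamma_F^-$ almost surely, and $\mu\Gamma_F^\pm=\mu$.

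Let $U\subset F$ be the half-plane above row 0, and let $\psi$ be an increasing function of finitely many spins in $U$. As in the proofs of the global Markov property \cite{Goldstein80,Fernandez97}, consistency and monotonicity give
\begin{equation}
\Gamma^-_{F,B}\psi=\Gamma^-_{F,B}\Gamma^-_{U,B}\psi
\le\Gamma^-_{F,B}\Gamma^-_U\psi\le\Gamma^-_F\Gamma^-_U\psi .
\end{equation}
Letting $B$ grow and integrating over $\mu$, we get $\mu(\psi)\le\mu(\Gamma_U^-\psi)$. Similarly $\mu(\Gamma_U^+\psi)\le\mu(\psi)$. But $\Gamma_U^-\psi\le\Gamma_U^+\psi$, so the two are equal almost surely. Countably many such $\psi$ determine a measure, so $\Gamma_U^+=\Gamma_U^-$ almost surely. This is the second assertion.

Finally, let $M$ be a finite subset of row 0, and let $V=M\cup U\cup(-U)$. Let $\omega$ and $\omega'$ be configurations of the row that differ only in $M$. Write $\Delta_0$ for the change from $\omega$ to $\omega'$ in the energy of the bonds within the row, and $\Delta_1$ for the change in that of the bonds between the row and $U$. Then
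\begin{equation}
\frac{\Gamma_V^\pm(\sigma_M=\omega'_M|\omega)}{\Gamma_V^\pm(\sigma_M=\omega_M|\omega)}
=e^{-\Delta_0/T}\big[\Gamma_U^\pm(e^{-\Delta_1/T}|\omega)\big]^2 .
\label{eq:ratio}
\end{equation}
In a box $B$ this is a ratio of partition functions, to which the two half-planes contribute equally. It passes to the limit because $\Delta_1$ involves finitely many spins. Consistency in $M$ passes to the limit as well, so each sign defines a positive specification on the row. By (\ref{eq:ratio}) the two specifications agree at $\mu$-almost every $\omega$, and hence both give the conditional distributions of $\mu$. For an increasing function of $\sigma_M$, the expectation under $\Gamma_V^+$ is upper semicontinuous in $\omega$, and the smaller one under $\Gamma_V^-$ is lower semicontinuous. Both are continuous where they agree, and Theorem 3 follows.

We have shown that the correspondence between stochastic baker's maps and two-dimensional spin systems holds in both directions. The Hamiltonian determines one map, and the equilibrium distributions can be recovered from its invariant measures. For the Ising model, the phase transition is the point at which this map on the unit square ceases to have a unique invariant measure. In a coupled map lattice \cite{Sakaguchi99} the phase is stored in infinitely many coupled variables. Here it is stored in the remote digits of two coordinates.

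Some questions remain. For a general interaction the map is defined only on the set $D$, and we have not shown that different equilibrium states always have different marginals. Neither issue arises for the Ising model. Our proofs of Theorem 2(iii) and (iv) also give no rates. It would be interesting to know how the relaxation of the map, and the error at resolution $m$, change as $T$ passes through $T_c$.

\end{document}
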